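# Causal Graph Pursuit from Two Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** One distribution cannot orient the edges of a general nonlinear causal model. Several environments can, if they share their mechanisms and differ in the laws of their noises. For general invertible mechanisms, the best known results use three environments and require every noise to shift. They leave open the smallest sufficient number of environments, and the equivalence class identified when only some noises shift. This paper answers both questions. We treat the log-likelihood ratio between two environments as a response and ask when its regression residual is independent of the regressors. For every causally minimal acyclic model with invertible mechanisms, almost every shift in a Gaussian, gamma, beta or categorical family identifies the whole graph from two environments. Neither smoothness nor faithfulness is needed, and the variables may be discrete or vector-valued. When only some noises shift, we determine the identified class exactly and show that further environments cannot reduce it. A residual set of rough shifts works for all mechanisms simultaneously, whereas a fixed Gaussian rescaling need not. An estimator using the focused adversarial penalty of Gu, Fang, Bühlmann and Fan recovers a causal order from $O(d^2)$ fits, with a non-asymptotic guarantee.

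## 1 Introduction

A central goal of causal discovery is to learn the directed acyclic graph (DAG) that generated a random vector $X=(X_1,\dots,X_d)$. One distribution does not suffice: conditional quantile transforms of independent noises generate a positive density on $\mathbb R^d$ in any order of its coordinates. Classical remedies restrict the mechanisms, for example to additive noise (Peters et al., 2014), or call for a number of experiments that grows with $d$ (Eberhardt et al., 2005).

Consider instead a thought experiment. Two clinics record the same biomarkers, and the physiology linking the biomarkers is the same at both. The clinics serve different populations, so the unrecorded individual factors behind each biomarker are distributed differently. Every conditional distribution may then change between the clinics, and a search for an unchanged one finds nothing. Can two clinics still reveal the graph?

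Montagna (2026) and Montagna and Locatello (2026) pose the problem of identifying the graph from the fewest environments. They prove that three suffice, one base and two auxiliary, when all noises shift. The second paper leaves open what is identified when only some noises shift. We show that the smallest number is two, and we determine the identified class for an arbitrary set of shifted noises.

### 1.1 The Model under Study

Let $G$ be a DAG on $[d]$ with parent sets $\mathtt{pa}(j)$. In environment $e\in\{0,1\}$, the law $P^e$ of $X$ is generated by

$$X_j=f_j(X_{\mathtt{pa}(j)},N_j),\qquad N_j\sim\nu_j^e\ \text{ independently},\qquad j\in[d]. \tag{1.1}$$

Variables and noises take values in standard Borel spaces. The mechanisms $f_j$ are measurable and do not depend on $e$. The *target set* is $I=\{j:\nu_j^1\ne\nu_j^0\}$. For $j\in I$, the map $f_j(x,\cdot)$ is injective for each $x$, and $\nu_j^0,\nu_j^1$ are mutually absolutely continuous. The other mechanisms need not be invertible.

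We call (1.1) a *noise-shift model*. Its graph, targets, mechanisms and noise laws are all unknown. A DAG $G'$ is *compatible* if some noise-shift model with graph $G'$ generates $(P^0,P^1)$. The competing model may have any targets, mechanisms and noise laws. Our aim is to describe all compatible DAGs.

### 1.2 Our Remedy: A Focused Test on the Likelihood Ratio

The focused adversarial invariance regularization (FAIR) of Gu et al. (2024) regresses a response on a candidate set of variables. An adversary then searches for a function correlated with the residual. The adversary is *focused*, meaning that it may use only the variables in the candidate set. Their goal is the invariant regression function of a given response.

Our problem has no response, and no regression function need be invariant. We work with the log-likelihood ratio between the environments. With $a_j=\log(d\nu_j^1/d\nu_j^0)$,

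$$L:=\log\frac{dP^1}{dP^0}(X)=\sum_{j\in I}a_j(N_j). \tag{1.2}$$

For $A\subseteq[d]$, put $R_A=L-\mathbb E[L\mid X_A]$, with expectation under $P^0$. We call $A$ *invariant* if $R_A$ is independent of $X_A$. A set containing the parents of all its members, an *ancestral* set, is invariant: the terms of (1.2) inside it are functions of $X_A$, and the others are independent of $X_A$.

For estimation, given a finite family $\Psi$ of bounded transforms, we measure departures from invariance by the FAIR-type penalty

$$\mathsf J(A)=\max_{\psi\in\Psi}\ \sup_{h}\ \mathbb E\Big[\{\psi(R_A)-\mathbb E\psi(R_A)\}\,h(X_A)-\tfrac12h(X_A)^2\Big]=\tfrac12\max_{\psi\in\Psi}\operatorname{Var}\big(\mathbb E[\psi(R_A)\mid X_A]\big). \tag{1.3}$$

The focus is essential. An adversary that saw all of $X$ would see $R_A$ itself and would reject correct sets as well.

The main task is to show that wrong sets fail the test. In an exponential family of shifts, invariance of $A$ implies polynomial equations in the shift parameter. Either these fail almost everywhere or they hold identically. In the second case, each shifted noise must be determined by $X_A$ or independent of it, and this pins down the graph.

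### 1.3 A Running Example and the Roadmap

Let $X_1=N_1$ and $X_2=X_1+N_2$, with standard Gaussian base noises. Rescale both noises, so that $L=\theta_1N_1^2+\theta_2N_2^2+\text{const}$. The residual $R_{\{1\}}=\theta_2(N_2^2-1)$ is independent of $X_1$. The variable $W=(N_1-N_2)/2$ is independent of $X_2$, and

$$R_{\{2\}}=(\theta_1+\theta_2)(W^2-\tfrac12)+(\theta_1-\theta_2)X_2W.$$

Its conditional variance depends on $X_2$ unless $\theta_1=\theta_2$. Off this line, two environments exclude the direction $X_2\to X_1$.

**Roadmap.** Section 2 extends this picture to arbitrary graphs and mechanisms. Theorem 2.1 describes the identified class under an identification condition, and Theorems 2.2 and 2.3 verify that condition. Section 3 analyzes the empirical version of (1.3). All proofs are in the supplement.

### 1.4 New Contributions

First, we settle the number of environments. Fix any causally minimal model with invertible mechanisms and Gaussian noises. Almost every change of the noise means and variances identifies its graph from two environments. The same holds for many other noise families. Two is optimal, since one environment orients nothing.

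Second, we solve the partial-shift problem. Two environments identify the targets and all their parents. Beyond that, the only restriction on the graph is that $P^0$ be Markov to it.

Third, we show when the shift can be chosen without knowing the mechanisms. A residual set of bounded shifts works for all mechanisms at once. These shifts also identify nonlinear independent components from two environments. In contrast, each Gaussian variance inflation admits a reversible model.

Finally, the test (1.3) gives an estimator of the causal order that uses only classification, regression and adversarial fits. It requires no estimates of densities or their derivatives.

### 1.5 Related Works and Comparisons

Invariant causal prediction (Peters et al., 2016) and FAIR assume that one conditional law, or one conditional mean, is unchanged across environments. Model (1.1) allows all of them to change.

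Noise shifts are well understood in linear models (Rothenhäusler et al., 2015; Ghassami et al., 2017). In the linear Gaussian case, Gamella et al. (2022) characterize the equivalence class by the skeleton, the v-structures and the parents of the targets. Remark 2.1 gives the nonparametric counterpart. For nonlinear models, Monti et al. (2019) use nonlinear independent component analysis (ICA), whose usual guarantees need a number of environments growing with $d$ (Hyvärinen and Morioka, 2016). The closest results compare with ours as follows.

| | Environments | Mechanisms | Shifted noises | Faithfulness |
|---|---|---|---|---|
| Montagna (2026) | 3 | diffeomorphic | all, Gaussian | at the noise mean |
| Montagna and Locatello (2026) | 3 | diffeomorphic | all | required |
| This paper | 2 | injective, measurable | any subset | not required |

Each row has its own nondegeneracy condition on the shifts, so the results are not nested for an individual model.

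Jalaldoust et al. (2025) observed that, under an invertible mechanism, the vector of conditional density ratios is independent of the parents. They use this necessary condition to reject candidate parent sets. Our observation that ancestral sets are invariant is a close relative of theirs. What we add is the converse, namely that wrong candidates are rejected.

We also borrow three devices. Estimating $L$ by classifying environments follows Hyvärinen and Morioka (2016). Removing sinks one at a time follows Peters et al. (2014). The category argument for Theorem 2.3 is in the spirit of the genericity of indecomposable laws (Parthasarathy et al., 1962).

### 1.6 Notations

Expectations, norms $\|\cdot\|_2$ and independence statements refer to the base environment. We write $X_{-i}=X_{[d]\setminus\{i\}}$. "A function of" means almost surely equal to a measurable function of. A law is *Markov to* a DAG if it factorizes into the conditional laws of the nodes given their parents. The *prefixes* of an order are its initial segments, including the empty one.

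## 2 Identification from Two Environments

### 2.1 Setup

**Condition 2.1 (Regularity).** We have $\mathbb E|L|<\infty$, and each $j\in I$ satisfies the following.

(a) *Minimality:* $N_j$ is not a function of $X_{-i}$ for any $i\in\{j\}\cup\mathtt{pa}(j)$.

(b) *Unmasked noise:* either $X_j$ is not independent of $N_j$, or all ancestors of $j$ lie in $I$.

Parts (a) and (b) involve only the base model and $I$. For a positive density, (a) is causal minimality: no parent can be dropped from $f_j$.

Part (b) is automatic when $I=[d]$. It is also automatic when $X_j$ is real and strictly increasing in a real noise, because $\mathbb E[\arctan X_j\mid N_j=n]$ is then strictly increasing in $n$. It cannot be removed. If $X_1$ is an unshifted fair bit and $X_2=X_1\oplus N_2$, then $X_1=X_2\oplus N_2$ is an equally valid model in every environment.

**Definition 2.1 (Closed Set).** A set $A$ is *closed* if $\mathtt{pa}(j)\subseteq A$ for all $j\in I\cap A$, and $N_{I\setminus A}$ is independent of $X_A$.

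Ancestral sets are closed, and closed sets are invariant. When $I=[d]$, the closed sets are exactly the ancestral sets.

**Condition 2.2 (Identification).**

(a) Every invariant set is closed.

(b) For $j\in I$ and $i\in\{j\}\cup\mathtt{pa}(j)$, the variable $a_j(N_j)$ is not a function of $X_{-i}$.

### 2.2 The Identified Class

Define

$$\mathcal C=\big\{\text{DAGs }G^\circ:\ P^0\text{ is Markov to }G^\circ,\ \text{ and }\mathtt{pa}^\circ(j)=\mathtt{pa}(j)\text{ for all }j\in I\big\}.$$

**Theorem 2.1 (Exact Identified Class).** Assume Conditions 2.1 and 2.2.

1. Every noise-shift model generating $(P^0,P^1)$ has target set $I$.
2. A DAG is compatible if and only if it contains a member of $\mathcal C$ as a subgraph.
3. Every member of $\mathcal C$ remains compatible after adding any number of environments that shift only noises in $I$, with laws equivalent to the base laws.

In particular, if $I=[d]$, the compatible DAGs are exactly the supergraphs of $G$.

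**Remark 2.1 (Graphical Form).** Suppose in addition that $P^0$ is faithful to $G$. The sparsest DAGs to which $P^0$ is Markov then form the Markov equivalence class of $G$ (Raskutti and Uhler, 2018). Hence the sparsest compatible DAGs are those that share with $G$ its skeleton, its v-structures and the parents of each target. This is the class obtained from $|I|$ separate single-node experiments with known targets (Hauser and Bühlmann, 2012). Here it comes from one auxiliary environment with unknown targets.

**Remark 2.2 (Invertible Competitors).** If $P^0$ has a positive Lebesgue density, conditional quantile maps realize the unshifted mechanisms invertibly. Theorem 2.1 is then unchanged if all mechanisms of a competitor must be invertible.

### 2.3 Almost Every Shift Identifies the Class

A measurable statistic $T$ with values in $\mathbb R^m$ is *Sidon* if

$$T(n_1)-T(n_2)=T(n_3)-T(n_4)\ \text{ and }\ n_1\ne n_2\quad\Longrightarrow\quad (n_1,n_2)=(n_3,n_4).$$

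Such a statistic is injective. For example, $T(n)=(n,n^2)$ is Sidon, since $n_1-n_2\neq0$ and $n_1^2-n_2^2$ determine $n_1+n_2$. Direct calculation gives the same property for the sufficient statistics of the multivariate Gaussian, gamma, beta and categorical families.

**Theorem 2.2 (Generic Shifts).** Fix a base model and a set $I$ satisfying Condition 2.1(a)–(b). For $j\in I$, let $T_j$ be Sidon with $\mathbb E e^{c\|T_j(N_j)\|}<\infty$ for some $c>0$. Let $b_j(N_j)$ be any variable with finite moments of all orders. Consider the shifts

$$d\nu_j^1\propto\exp\{b_j+\theta_j^\top T_j\}\,d\nu_j^0,\qquad j\in I. \tag{2.1}$$

There is a nonzero polynomial $p$ in $\theta=(\theta_j)_{j\in I}$ such that Conditions 2.1 and 2.2 hold whenever (2.1) is normalizable and $p(\theta)\ne0$.

Taking $b_j=0$ gives shifts within an exponential family. A general $b_j$ shows that an exceptional shift becomes identifying after almost any small perturbation.

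**Corollary 2.1 (Gaussian Noises).** Let all noises be Gaussian and all mechanisms be injective in the noise, with Condition 2.1(a) holding at every node. For Lebesgue-almost every choice of auxiliary means and variances, $G$ is the unique minimal compatible DAG.

### 2.4 Shifts That Work for All Mechanisms

The exceptional set in Theorem 2.2 depends on the mechanisms. This dependence is real, even when the variance ratios are distinct.

**Proposition 2.1 (A Reversible Model).** Let the base noises be $\mathcal N(0,1)$ and the auxiliary noises be $\mathcal N(0,\sigma_1^2)$ and $\mathcal N(0,\sigma_2^2)$, for any $\sigma_1,\sigma_2>1$. There are models $X_1\to X_2$ and $X_2\to X_1$ with these noises that generate the same $(P^0,P^1)$. Both have smooth mechanisms, increasing in the noise, whose derivative in the parent is nonzero at the origin.

Rough shifts behave differently.

**Theorem 2.3 (Universal Shifts).** Fix nondegenerate base noise laws $(\nu_j^0)_{j\in I}$. There is a dense $G_\delta$ set $\mathcal U\subseteq\prod_{j\in I}L^\infty(\nu_j^0)$, depending only on these laws, with the following property. For each $b\in\mathcal U$, the shift $d\nu_j^1\propto e^{b_j}d\nu_j^0$ satisfies Condition 2.2 for every graph and all mechanisms obeying Condition 2.1.

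The proof does not use the triangular structure of (1.1), and it yields a further consequence.

**Corollary 2.2 (Nonlinear ICA from Two Environments).** Let $X=F(N)$, where $F$ is injective and measurable and all $d$ independent sources are shifted by some $b\in\mathcal U$. Suppose $X=F'(N')$ in both environments, where $F'$ is injective and measurable and $N'$ has $d$ independent nondegenerate coordinates in each environment. Then, up to a permutation, each $N'_j$ and $N_j$ are functions of one another.

Theorem 2.3 is an existence result about irregular shifts. Theorem 2.2 is the statement relevant to familiar noise families.

## 3 A Focused Adversarial Estimator

### 3.1 Proposed Estimator

Split the data in two. On the first part, estimate $L$ by $\hat L$, for instance by logistic regression of the environment label on $X$ with equal sample sizes. On the same part, regress $\hat L$ on $X_A$ in the base environment to obtain $\hat m_A$, and put $\hat R_A=\hat L-\hat m_A$. Any learning method may be used.

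Let $\hat{\mathbb E}$ average over the $n$ base observations in the second part. Let $\Psi$ be a finite set of 1-Lipschitz maps into $[-1,1]$. Let $\mathcal F$ be a finite class of functions into $[-2,2]$ that contains $0$, such as a net of a neural network class. Write $\mathcal F_A$ for its members depending only on $x_A$, and define

$$\hat{\mathsf J}(A)=\max_{\psi\in\Psi,\ h\in\mathcal F_A}\hat{\mathbb E}\Big[\{\psi(\hat R_A)-\hat{\mathbb E}\psi(\hat R_A)\}\,h(X)-\tfrac12h(X)^2\Big].$$

Start from $A_d=[d]$. For $t=d,\dots,1$, choose

$$\hat\sigma(t)\in\operatorname*{argmin}_{k\in A_t}\hat{\mathsf J}(A_t\setminus\{k\}),\qquad A_{t-1}=A_t\setminus\{\hat\sigma(t)\}.$$

Return the order $\hat\sigma$ and the increments $\hat D_{\hat\sigma(t)}=\hat m_{A_t}-\hat m_{A_{t-1}}$. The procedure visits $O(d^2)$ sets and has no threshold to tune.

### 3.2 Non-Asymptotic Result

Put $w_{A,\psi}=\mathbb E[\psi(R_A)\mid X_A]-\mathbb E\psi(R_A)$ and $\mathsf d(A)=\max_{\psi\in\Psi}\|w_{A,\psi}\|_2$. The signal is $\mathsf s=\min\{\mathsf d(A):A\text{ not invariant}\}$. For $\eta\in(0,1)$, define

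$$\delta_{\rm reg}=\max_A\|\hat R_A-R_A\|_2,\qquad \delta_{\rm app}=\max_{A,\psi}\min_{h\in\mathcal F_A}\|h-w_{A,\psi}\|_2,\qquad \delta_n=\sqrt{\frac{d+\log(|\Psi||\mathcal F|/\eta)}{n}},$$

and let $\delta=\delta_{\rm reg}+\delta_{\rm app}+\delta_n$.

**Theorem 3.1 (Recovery of a Causal Order).** Assume Conditions 2.1 and 2.2. There is a universal constant $C$ such that, conditionally on the first part of the data, with probability at least $1-\eta$,

$$\max_{A\subseteq[d]}\Big|\sqrt{2\hat{\mathsf J}(A)}-\mathsf d(A)\Big|\le C\delta. \tag{3.1}$$

On this event, if $2C\delta<\mathsf s$, then $\hat\sigma$ is a topological order of a member of $\mathcal C$. In particular, it is a causal order of $G$ when $I=[d]$. Moreover, for every $j$,

$$\big\|\hat D_j-\mathbf 1\{j\in I\}\{a_j(N_j)-\mathbb Ea_j(N_j)\}\big\|_2\le2\delta_{\rm reg}.$$

**Remark 3.1 (Choice of $\Psi$).** Suppose $\mathbb Ee^{c|L|}<\infty$ for some $c>0$. If $A$ is not invariant, some bounded centered $h(X_A)$ makes $t\mapsto\mathbb E[e^{\mathrm itR_A}h(X_A)]$ a nonzero analytic function. Hence $\Psi=\{\cos(t\,\cdot),\sin(t\,\cdot)\}$ gives $\mathsf s>0$ for all but countably many $t\in(0,1]$.

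**Remark 3.2 (Scope).** By Condition 2.2(b), the target of $\hat D_j$ depends on exactly the variables $\{j\}\cup\mathtt{pa}(j)$ when $j\in I$. Finding the edges is therefore a variable selection problem in regression. The bound is stated in terms of the learners' errors and the signal, and we do not claim minimax optimality.

# Supplement

Section A.1 contains facts used throughout. Sections A.2–A.5 prove the identification results, and Section A.6 proves Theorem 3.1.

## A Proofs

### A.1 Preliminaries

We use the Lusin–Souslin theorem: an injective Borel map between standard Borel spaces has a Borel image and a Borel inverse (Kechris, 1995, Section 15.A). Applied to $(x,n)\mapsto(x,f_j(x,n))$, it gives a Borel map $u_j$ with $N_j=u_j(X_j,X_{\mathtt{pa}(j)})$ for $j\in I$.

The likelihood ratio of the noise vector is $\exp\sum_{j\in I}a_j(N_j)$. It is a function of $X$, so it is also the likelihood ratio of $X$. This proves (1.2). Each $a_j(N_j)$ with $j\in I$ is nonconstant. It is integrable, because independent summands of an integrable sum are integrable.

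If $A$ is closed, then

$$R_A=\sum_{j\in I\setminus A}\{a_j(N_j)-\mathbb Ea_j(N_j)\},$$

so $A$ is invariant. If $j\in A$ and both $A$ and $A\setminus\{j\}$ are closed, then

$$R_{A\setminus\{j\}}-R_A=\mathbf 1\{j\in I\}\{a_j(N_j)-\mathbb Ea_j(N_j)\}. \tag{A.1}$$

These facts hold for every noise-shift model generating $(P^0,P^1)$, with its own graph, targets and noises.

**Lemma A.1 (Splitting).** Assume Condition 2.1(a)–(b). Suppose $I$ is the disjoint union of $J$ and $K$, where $N_J$ is independent of $X_A$ and $N_K$ is a function of $X_A$. Then $A$ is closed.

*Proof.* For $j\in K$, Condition 2.1(a) gives $\{j\}\cup\mathtt{pa}(j)\subseteq A$. It remains to show that $J\cap A=\emptyset$.

Suppose $j\in J\cap A$. Then $N_j$ is independent of $X_j$. By Condition 2.1(b), all ancestors of $j$ lie in $I$, so $X_{\mathtt{pa}(j)}$ is a function of $N_{I\setminus\{j\}}$.

The vector $N_J$ has independent coordinates and is independent of $X_A$. Hence $N_j$ is independent of $(X_A,N_{J\setminus\{j\}})$. This pair determines $N_K$, and therefore it determines $(X_j,X_{\mathtt{pa}(j)})$ and $N_j$ itself. So $N_j$ is constant, contradicting Condition 2.1(a). ∎

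### A.2 Proof of Theorem 2.1

*Step 1. Necessity.* Consider a model generating $(P^0,P^1)$, with graph $G'$, targets $I'$, noises $N'_j$ and log-ratios $a'_j$. Fix a topological order of $G'$. Its prefixes are ancestral in $G'$ and hence invariant. By Condition 2.2(a), they are closed in the true model.

Apply (A.1) in both models to the prefix ending at $j$. This gives

$$\mathbf 1\{j\in I\}\{a_j(N_j)-\mathbb Ea_j(N_j)\}=\mathbf 1\{j\in I'\}\{a'_j(N'_j)-\mathbb Ea'_j(N'_j)\}.$$

The log-ratio of a target is nonconstant, so $I'=I$. For $j\in I$, the right side is a function of $(X_j,X_{\mathtt{pa}'(j)})$. Condition 2.2(b) then gives $\mathtt{pa}(j)\subseteq\mathtt{pa}'(j)$.

Let $G^\circ\subseteq G'$ be obtained by replacing $\mathtt{pa}'(j)$ with $\mathtt{pa}(j)$ for all $j\in I$. For such $j$, the set of its predecessors is closed, so $N_j$ is independent of them. The conditional law of $X_j$ given its predecessors thus depends only on $X_{\mathtt{pa}(j)}$. For $j\notin I$, it depends only on $X_{\mathtt{pa}'(j)}$. Therefore $G^\circ\in\mathcal C$.

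*Step 2. Sufficiency.* Let $G^\circ\in\mathcal C$. For $j\in I$, keep $f_j$, $\nu_j^0$ and $\nu_j^1$. For $j\notin I$, realize the $P^0$-conditional law of $X_j$ given $X_{\mathtt{pa}^\circ(j)}$ as a measurable function of these parents and an unshifted uniform noise.

The new model has base law $P^0$, because $P^0$ is Markov to $G^\circ$. By (1.2), its log-likelihood ratio is $\sum_{j\in I}a_j(u_j(X_j,X_{\mathtt{pa}(j)}))=L$. Its auxiliary law is therefore $P^1$. Supergraphs of $G^\circ$ are compatible as well, since mechanisms may ignore parents.

The mechanisms just constructed do not depend on the shift. The same argument therefore applies to every additional environment, which proves part 3. ∎

### A.3 Proof of Theorem 2.2 and Corollary 2.1

Integrability of $L$ follows from the moment assumptions. Fix a set $A$ that is not closed, and define

$$\mu_j=\mathbb E[T_j(N_j)\mid X_A],\qquad Z_j=T_j(N_j)-\mu_j,\qquad Z=(Z_j)_{j\in I}.$$

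Then $R_A=B+\theta^\top Z$, where $B$ is the residual of $\sum_jb_j(N_j)$ given $X_A$. By Jensen's inequality, $B$ has moments of all orders and $\|Z\|$ has an exponential moment.

*Step 1. Invariance implies polynomial equations.* For an integer $r\ge1$ and a bounded centered function $h(X_A)$, put

$$p_{r,h}(\theta)=\mathbb E\big[(B+\theta^\top Z)^r\,h(X_A)\big].$$

This is a polynomial in $\theta$. It vanishes at each $\theta$ for which $A$ is invariant. We claim that some $p_{r,h}$ is not the zero polynomial.

Suppose otherwise. Taking the terms of degree $r$ gives $\mathbb E[(\theta^\top Z)^rh(X_A)]=0$ for all $r,h,\theta$. The function $z\mapsto\mathbb E[e^{z\theta^\top Z}h(X_A)]$ is analytic in a strip around the imaginary axis. All its Taylor coefficients at zero vanish, so it vanishes at $z=\mathrm i$. As this holds for all $\theta$ and $h$, the vector $Z$ is independent of $X_A$.

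*Step 2. The Sidon property splits the noises.* Let $K=\{j\in I:Z_j=0\text{ a.s.}\}$ and $J=I\setminus K$. For $j\in K$, the variable $T_j(N_j)=\mu_j$ is a function of $X_A$. By injectivity, so is $N_j$.

Let $j\in J$, and let $S_j$ be the image of $T_j$, a Borel set. We have $\mu_j+Z_j\in S_j$, with independent summands. By Fubini's theorem, for almost every $z$ under the law of $Z_j$, we have $\mu_j+z\in S_j$ almost surely.

Since $Z_j$ is centered and not zero, there are two such values $z\ne z'$. By the Sidon property, at most one ordered pair of points of $S_j$ has difference $z-z'$. Hence $\mu_j$ is constant.

It follows that $N_J$ is a function of $Z$, and so is independent of $X_A$. Lemma A.1 shows that $A$ is closed, a contradiction. The claim of Step 1 is proved. Denote one nonzero $p_{r,h}$ by $p_A$.

*Step 3. Dependence on each parent.* Fix $j\in I$ and $i\in\{j\}\cup\mathtt{pa}(j)$. The values of $\theta_j$ for which $b_j(N_j)+\theta_j^\top T_j(N_j)$ is a function of $X_{-i}$ form an affine subspace, possibly empty. If it were the whole space, then $T_j(N_j)$ and hence $N_j$ would be functions of $X_{-i}$. Condition 2.1(a) excludes this. The subspace therefore lies in the zero set of a nonzero affine function $\ell_{ij}$.

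The product $p$ of the finitely many $p_A$ and $\ell_{ij}$ proves the theorem.

For Corollary 2.1, take $I=[d]$, $b_j=0$ and $T_j(n)=(n,n^2)$. The zero set of $p$ is Lebesgue-null, and the natural parameters are a diffeomorphic function of the means and variances. Apply Theorem 2.1. ∎

### A.4 Proof of Theorem 2.3 and Corollary 2.2

**Lemma A.2.** There is a dense $G_\delta$ set $\mathcal U\subseteq\prod_{j\in I}L^\infty(\nu_j^0)$ such that each $b\in\mathcal U$ has two properties.

(i) Each $N_j$ is a function of $b_j(N_j)$.

(ii) If $\sum_{j\in I}b_j(N_j)=M+R$ with $M$ and $R$ independent, then each $N_j$ is a function of $M$ or a function of $R$.

*Proof. Step 1. Construction.* For each $j$, fix increasing finite partitions $\mathcal P_{j,k}$, $k\ge1$, that generate the Borel σ-field of the noise space. Choose $\mathcal P_{j,1}$ to have at least two cells of positive probability. Null cells are ignored throughout.

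Call $b^\circ$ a *$k$-center* if each $b_j^\circ$ is a simple function whose level sets refine $\mathcal P_{j,k}$, and the values $c_{j,l}$ of all these functions are jointly linearly independent over $\mathbb Q$. The $k$-centers are dense: approximate by simple functions, refine the level sets and perturb the values.

For a center, let $\Lambda$ be the finite set of values of $\sum_jb_j^\circ(N_j)$. Let $\gamma>0$ be the smallest nonzero value of $|\lambda_1-\lambda_2-\lambda_3+\lambda_4|$ with all $\lambda_i\in\Lambda$. Distinct points of $\Lambda$ are at least $\gamma$ apart, and so are distinct values of any one $b^\circ_j$.

Let $\mathcal U_k$ be the union, over all $k$-centers, of the balls $\sum_j\|b_j-b_j^\circ\|_\infty<\gamma/4$. This set is open and dense. By Baire's theorem, $\mathcal U=\bigcap_k\mathcal U_k$ is a dense $G_\delta$.

Fix $b\in\mathcal U$, an index $k$, and a $k$-center whose ball contains $b$. Rounding $b_j(N_j)$ recovers $b_j^\circ(N_j)$, and hence the $\mathcal P_{j,k}$-cell of $N_j$. Since $k$ is arbitrary, (i) follows.

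*Step 2. Each cell belongs to one summand.* Let $\lambda(x)$ be a point of $\Lambda$ nearest to $x$. Then $\lambda(M+R)=\sum_jb_j^\circ(N_j)$.

Take an independent copy $(M',R')$ of $(M,R)$. Each of $M+R$, $M+R'$, $M'+R$ and $M'+R'$ has the law of $M+R$, so each lies within $\gamma/4$ of $\Lambda$. Their alternating sum is zero. By the definition of $\gamma$,

$$\lambda(M+R)-\lambda(M+R')-\lambda(M'+R)+\lambda(M'+R')=0.$$

Let $\phi(x)\in\{0,1\}$ be the coefficient of $c_{j,l}$ in $\lambda(x)$. By rational independence, the same identity holds with $\phi$ in place of $\lambda$. Averaging over $(M',R')$ gives

$$\mathbf 1\{b_j^\circ(N_j)=c_{j,l}\}=\phi(M+R)=\alpha(M)+\beta(R)$$

for some measurable $\alpha,\beta$. A sum of two independent nonconstant variables has at least three points in its support. Hence this indicator is a function of $M$ or a function of $R$.

Two level sets of the same $b_j^\circ$ cannot be of different types. They would be independent events of positive probability, yet they are disjoint. So the $\mathcal P_{j,k}$-cell of $N_j$ is a function of $M$ or a function of $R$. One alternative occurs for infinitely many $k$, which proves (ii). ∎

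*Proof of Theorem 2.3.* Let $A$ be invariant. Apply Lemma A.2(ii) with $R=R_A$ and with $M$ equal to $\mathbb E[L\mid X_A]$ plus the normalizing constant. The noises that are functions of $R_A$ are jointly independent of $X_A$, and the others are functions of $X_A$. Lemma A.1 gives Condition 2.2(a). Lemma A.2(i) and Condition 2.1(a) give Condition 2.2(b). ∎

*Proof of Corollary 2.2.* Both $N$ and $N'$ are functions of $X$, and $L=\sum_ia'_i(N'_i)$. Apply Lemma A.2(ii) with $M=a'_i(N'_i)$ and with $R$ the remaining sum plus a constant. This gives a set $K_i$ such that $N_{K_i}$ is a function of $N'_i$ and $N_{[d]\setminus K_i}$ is independent of $N'_i$.

Each $K_i$ is nonempty, since otherwise $N'_i$ would be independent of itself. The sets are disjoint, because the $N'_i$ are independent and the $N_j$ are nondegenerate. Thus the $d$ sets are singletons.

Suppose $K_i=\{j\}$. Then $N_{-j}$ is independent of $(N'_i,N_j)$, while $N'_i$ is a function of $(N_j,N_{-j})$. It follows that $N'_i$ is a function of $N_j$. ∎

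### A.5 Proof of Proposition 2.1

Let $\varphi$ be the standard Gaussian density on $\mathbb R^2$. The auxiliary noise density is proportional to $\varphi e^{q}$, where

$$q(n)=\lambda_1n_1^2+\lambda_2n_2^2,\qquad \lambda_j=(1-\sigma_j^{-2})/2>0.$$

Choose a smooth $\chi$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Define the vector field

$$v=\varphi^{-1}\,\chi(q)\,(-\partial_2q,\ \partial_1q).$$

It is smooth and compactly supported, with $\operatorname{div}(\varphi v)=0$ and $v\cdot\nabla q=0$. Its time-$t$ flow $\Phi$ therefore preserves the Gaussian measure and $q$. Hence $N'=\Phi(N)$ has the law of $N$ in both environments.

Set $X_1=N_1$ and $X_2=N_2'$. Then

$$X_2=\Phi_2(X_1,N_2),\qquad X_1=(\Phi^{-1})_1(N'_1,X_2).$$

For small $t>0$, both $\Phi$ and $\Phi^{-1}$ are $C^1$-close to the identity and equal it outside a compact set. Both mechanisms are thus increasing diffeomorphisms in their noise. Their derivatives in the parent at the origin are $4\pi\lambda_1t+O(t^2)$ and $4\pi\lambda_2t+O(t^2)$, which are nonzero. ∎

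### A.6 Proof of Theorem 3.1

*Step 1. Uniform deviation.* Condition on the first part of the data. Fix $A$, $\psi$ and $h\in\mathcal F_A$. Put

$$Y=\psi(\hat R_A)-\mathbb E\psi(\hat R_A),\qquad W=Yh-h^2/2.$$

The empirical objective equals $\hat{\mathbb E}W-\hat{\mathbb E}Y\cdot\hat{\mathbb E}h$. We have $|Y|\le2$ and $|W|\le3|h|\le6$.

Apply Bernstein's inequality to $W$ and Hoeffding's inequality to $Y$ and $h$. Take a union bound over at most $2^d|\Psi||\mathcal F|$ triples. With probability at least $1-\eta$, every empirical objective is within $C_1(\|h\|_2\delta_n+\delta_n^2)$ of $\mathbb EW$.

Since $\psi$ is 1-Lipschitz, $\|\mathbb E[Y\mid X_A]-w_{A,\psi}\|_2\le\delta_{\rm reg}$. Set $\Delta=C_2\delta$ for a sufficiently large universal $C_2\ge1$. Every empirical objective is then within $\Delta\|h\|_2+\Delta^2$ of

$$\mathbb E[w_{A,\psi}h]-\tfrac12\|h\|_2^2=\tfrac12\|w_{A,\psi}\|_2^2-\tfrac12\|h-w_{A,\psi}\|_2^2.$$

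*Step 2. Bounds on the penalty.* Write $\mathsf d=\mathsf d(A)$. The Cauchy–Schwarz inequality and maximization over $\|h\|_2$ give $2\hat{\mathsf J}(A)\le(\mathsf d+\Delta)^2+2\Delta^2$.

For a lower bound, choose $\psi$ attaining $\mathsf d$, and choose $h\in\mathcal F_A$ with $\|h-w_{A,\psi}\|_2\le\Delta$. This gives $2\hat{\mathsf J}(A)\ge(\mathsf d-\Delta)^2-6\Delta^2$. Also $\hat{\mathsf J}(A)\ge0$, because $0\in\mathcal F_A$. Together these bounds yield

$$\Big|\sqrt{2\hat{\mathsf J}(A)}-\mathsf d\Big|\le4\Delta,$$

which is (3.1) with $C=4C_2$.

*Step 3. The elimination cannot get stuck.* Let $A$ be nonempty and closed. Let $k$ be its last member in a topological order of $G$. We show that $A\setminus\{k\}$ is closed.

No member of $A$ has $k$ as a parent, so the first requirement of Definition 2.1 holds. If $k\notin I$, the second is inherited from $A$. If $k\in I$, then $N_k$ is a function of $X_A$. It is also independent of $X_{A\setminus\{k\}}$, which contains no descendant of $k$. Since $N_{I\setminus A}$ is independent of $X_A$, the pair $(N_k,N_{I\setminus A})$ is independent of $X_{A\setminus\{k\}}$.

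*Step 4. Conclusion.* The set $A_d=[d]$ is closed. Suppose $A_t$ is closed. By Step 3, some candidate for $A_{t-1}$ has $\mathsf d=0$. By Condition 2.2(a), every candidate that is not closed has $\mathsf d\ge\mathsf s$. Since $2C\delta<\mathsf s$, (3.1) forces the selected set to be closed. By induction, all prefixes of $\hat\sigma$ are closed.

Give each $j\in I$ the parents $\mathtt{pa}(j)$, and give each other node all its predecessors in $\hat\sigma$. As in Step 1 of Section A.2, this DAG belongs to $\mathcal C$.

Finally, $\hat D_{\hat\sigma(t)}=\hat R_{A_{t-1}}-\hat R_{A_t}$. The last claim follows from (A.1) and the triangle inequality. ∎
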